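\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\norm}[1]{\left\lvert#1\right\rvert}

\begin{document}

\title[The pseudo-circle is an absolute retract]{The pseudo-circle is an absolute retract for hereditarily indecomposable continua}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bellamy asked whether the pseudo-circle is a retract of every one-dimensional hereditarily indecomposable continuum that contains it. We first prove that it is, and that the assumption on dimension is unnecessary.

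We then study absolute retracts for hereditarily indecomposable continua in general. Every hereditarily indecomposable continuum embeds in such an absolute retract of the same dimension. A pseudo-solenoid is a retract of a given hereditarily indecomposable continuum exactly when the restriction map in first cohomology splits, and for each non-planar pseudo-solenoid this can fail in dimension one.
\end{abstract}

\maketitle

\section{Introduction}

The pseudo-circle is the hereditarily indecomposable, circle-like continuum separating the plane that Bing constructed in \cite{bing} (definitions are recalled in Section \ref{secbackground}). We are concerned with how it can lie inside larger hereditarily indecomposable continua. Bellamy asked the following question, which appears as Problem 137 of the continuum theory problems in \cite{pearl}.

\begin{quote}
Is the pseudo-circle a retract of every one-dimensional hereditarily indecomposable continuum containing it?
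\end{quote}

We know of no earlier answer. Our main theorem gives a positive one, in all dimensions.

\begin{thm}\label{thmmain}
The pseudo-circle is a retract of every hereditarily indecomposable compactum that contains it.
\end{thm}

\noindent The proof is in Section \ref{secmain}. One consequence is that no hereditarily indecomposable continuum containing a pseudo-circle has the fixed point property (Corollary \ref{corfpp}).

To put the theorem in context, call a hereditarily indecomposable continuum an \emph{absolute retract for hereditarily indecomposable continua}, or an \emph{HI-absolute retract}, if it is a retract of every hereditarily indecomposable continuum in which it is embedded. The classical example is the pseudo-arc. Cornette \cite{cornette} showed that the pseudo-arc retracts onto each of its subcontinua, and Ma\'ckowiak \cite{mackowiak} proved an extension theorem for maps into the pseudo-arc which shows that it is an HI-absolute retract. Absolute retracts for other classes of continua are studied by Charatonik, Charatonik, and Prajs in \cite{ccp}.

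The pseudo-circle is much more rigid than the pseudo-arc. Its homeomorphism group has uncountably many orbits \cite{kennedyrogers}, and it has points $x,y$ such that no continuous surjection takes $x$ to $y$ \cite{sturm}. So Theorem \ref{thmmain} shows that an HI-absolute retract need not be homogeneous or acyclic. Our second result shows that there is no restriction on its dimension, or on the hereditarily indecomposable continua it may contain.

\begin{thm}\label{thmembed}
Every hereditarily indecomposable continuum embeds in an HI-absolute retract of the same dimension, finite or infinite.
\end{thm}

The third result settles Bellamy's question for the remaining hereditarily indecomposable circle-like continua, the non-planar pseudo-solenoids. For these the answer is negative.

\begin{thm}\label{thmsolenoid}
Let $S$ be a pseudo-solenoid.
\begin{enumerate}[(i)]
\item If $X\supseteq S$ is a hereditarily indecomposable compactum, then $S$ is a retract of $X$ if and only if the restriction map $H^1(X)\to H^1(S)$ has a right inverse that is a homomorphism.
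\item If $S$ is not the pseudo-circle, then there is a one-dimensional hereditarily indecomposable continuum that contains $S$ and does not retract onto it.
\end{enumerate}
\end{thm}

The proofs rest on two tools. The first is approximate lifting: a map defined on a hereditarily indecomposable compactum almost lifts through a \emph{fold}. This comes from the crookedness lemma of Krasinkiewicz and Minc \cite{km}. For graphs it is due to Hoehn and Oversteegen \cite{ho}, and our folds are a version of their simple folds for polyhedra. The second is the fact that a subcontinuum of a hereditarily indecomposable compactum has small neighborhoods whose boundaries have small diameter. Using this to extend maps is a familiar idea from the theory of terminal subcontinua (compare \cite{mackowiak}). The step that we add combines the two: if a map has the approximate lifting property and at least one of its fibers is a single point, then a lift can be prescribed on any subcontinuum that it maps onto the whole space (Proposition \ref{proprelative}).

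The paper is arranged as follows. Section \ref{secbackground} has the background material. In Section \ref{secadmissible} we introduce admissible maps and construct retractions onto their inverse limits. In Section \ref{secfolds} we show that folds are admissible and that sufficiently many folds make an inverse limit hereditarily indecomposable. Section \ref{secmain} contains the proofs of Theorems \ref{thmmain} and \ref{thmembed}, and Section \ref{secsolenoid} the proof of Theorem \ref{thmsolenoid}. In Section \ref{secremarks} we characterize HI-absolute retracts among continua with the fixed point property.

\section{Background on hereditarily indecomposable continua}\label{secbackground}

A \emph{compactum} is a compact metrizable space and a \emph{continuum} is a nonempty connected compactum. Maps are continuous. We write $d$ for a fixed metric on a compactum, and also for the supremum distance between maps. A compactum is \emph{hereditarily indecomposable} if, whenever two of its subcontinua meet, one contains the other. This property passes to closed subsets.

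Polyhedra are always compact. A polyhedron in $\R^m$ is a retract of an open neighborhood. Hence a map from a closed subset of a compactum into a polyhedron extends over a neighborhood of that subset.

Let $\T$ be the unit circle in the complex plane. We identify the first \v{C}ech cohomology group $H^1(X)$ of a compactum, with integer coefficients, with the group of homotopy classes $[f]$ of maps $f:X\to\T$. It takes inverse limits of compacta to direct limits of groups.

A continuum is \emph{circle-like} if it is an inverse limit of circles with surjective bonding maps. Its first cohomology is then isomorphic to a subgroup of $\Q$. By a \emph{pseudo-solenoid} we mean a hereditarily indecomposable circle-like continuum with nonzero first cohomology. We use Fearnley's classification.

\begin{thm}[Fearnley \cite{fearnley}]\label{thmfearnley}
Two pseudo-solenoids are homeomorphic if and only if their first cohomology groups are isomorphic.
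\end{thm}

The \emph{pseudo-circle} is the pseudo-solenoid whose first cohomology is $\Z$.

We also need two standard facts (see \cite{nadler}, Chapter V).
\begin{enumerate}
\item[(F1)] If $A$ and $B$ are closed subsets of a compactum and no subcontinuum meets both, then some clopen set contains $A$ and misses $B$.
\item[(F2)] If $E$ is a proper closed subset of a continuum $K$, then every component of $E$ meets $\overline{K\setminus E}$.
\end{enumerate}

Hereditary indecomposability of the ambient space will be used only through the next two lemmas.

\begin{lem}\label{lemcutoff}
Let $Y$ be a subcontinuum of a hereditarily indecomposable compactum $X$. Let $U,O\subseteq X$ be open sets with $Y\subseteq U$ and $Y\cap O\neq\emptyset$. Then there is a map $\lambda:X\to[0,1]$ that equals $1$ on $Y$, equals $0$ outside $U$, and takes only the values $0$ and $1$ outside $O$.
\end{lem}

\begin{proof}
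A subcontinuum of $X\setminus O$ cannot contain $Y$. So if it meets $Y$, it is contained in $Y$. By (F1) there is a clopen subset $M$ of $X\setminus O$ with $Y\setminus O\subseteq M\subseteq U$. The sets
\[Y\cup M \qquad\textrm{and}\qquad (X\setminus U)\cup\bigl(X\setminus(O\cup M)\bigr)\]
are closed and disjoint. Take $\lambda$ equal to $1$ on the first and to $0$ on the second.
\end{proof}

The second lemma is due to Krasinkiewicz and Minc \cite{km}. We include the short proof, since we need it for disconnected spaces.

\begin{lem}\label{lemcrooked}
Let $X$ be a hereditarily indecomposable compactum, let $U,V\subseteq X$ be disjoint open sets, and let $A\subseteq U$ and $B\subseteq V$ be closed in $X$. Then $X$ is a union of closed sets $X_1,X_2,X_3$ such that
\[A\subseteq X_1,\quad B\subseteq X_3,\quad X_1\cap X_3=\emptyset,\quad X_1\cap X_2\subseteq V,\quad X_2\cap X_3\subseteq U.\]
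\end{lem}

\begin{proof}
Let $A'$ be the union of the components of $X\setminus V$ that meet $A$, and let $B'$ be the union of the components of $X\setminus U$ that meet $B$. Both sets are closed. A component of the first kind meets $U$ and misses $V$, while one of the second kind meets $V$ and misses $U$. Neither can contain the other, so $A'\cap B'=\emptyset$.

By (F1), choose a clopen subset $A''\supseteq A'$ of $X\setminus V$ that misses $B'$, and then a clopen subset $B''\supseteq B'$ of $X\setminus U$ that misses $A''$. Choose an open set $G_1\supseteq A''$ whose closure misses $B''$ and $X\setminus(V\cup A'')$. Then choose an open set $G_3\supseteq B''$ whose closure misses $\overline{G_1}$ and $X\setminus(U\cup B'')$. The boundary of $G_1$ lies in $V$ and the boundary of $G_3$ lies in $U$. So $X_1=\overline{G_1}$, $X_2=X\setminus(G_1\cup G_3)$, and $X_3=\overline{G_3}$ are as required.
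\end{proof}

Finally, we fix notation for inverse limits. For an inverse sequence of compacta $(Z_n,g_n)_{n\geq1}$, where $g_n:Z_{n+1}\to Z_n$, we write $g_j^n:Z_n\to Z_j$ for the composed bonding maps and $\pi_n$ for the projections from the limit. If the bonding maps are surjective, then so are the projections.

\begin{lem}\label{lemlimit}
Let $X$ be a compactum, and for each $n$ let $f_n:X\to Z_n$ be a map and $\gamma_n>0$. Suppose that
\begin{equation}\label{eqaccuracy}
d\left(g_j^n\circ g_n\circ f_{n+1},\ g_j^n\circ f_n\right)\leq 2^{-n}\gamma_j\qquad\textrm{whenever }j\leq n.
\end{equation}
Then there is a map $F:X\to\varprojlim(Z_n,g_n)$ such that, for all $j$,
\[\pi_j\circ F=\lim_{n\to\infty}g_j^n\circ f_n\qquad\textrm{and}\qquad d(\pi_j\circ F,f_j)\leq\gamma_j.\]
\end{lem}

\begin{proof}
For fixed $j$, the maps $g_j^n\circ f_n$ form a uniformly Cauchy sequence, and its limit $F_j$ is within $\gamma_j$ of $f_j$. By continuity, $g_j\circ F_{j+1}=F_j$. Put $F=(F_j)_{j\geq1}$.
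\end{proof}

We will always build the maps $f_n$ recursively. By uniform continuity, the instances of \eqref{eqaccuracy} for a given $n$ hold as soon as $g_n\circ f_{n+1}$ is close enough to $f_n$. In particular, $\gamma_n$ may be chosen after $f_n$.

\section{Admissible maps}\label{secadmissible}

\begin{definition}
Let $g:Z'\to Z$ be a map between connected polyhedra. We say that $g$ has the \emph{lifting property} if for every hereditarily indecomposable compactum $X$, every map $f:X\to Z$, and every $\epsilon>0$, there is a map $f':X\to Z'$ with $d(g\circ f',f)<\epsilon$. We say that $g$ is \emph{admissible} if, in addition, some point of $Z$ has exactly one preimage.
\end{definition}

Taking $X$ to be a point shows that a map with the lifting property is surjective. The goal of this section is the following theorem.

\begin{thm}\label{thmretract}
Let $Y=\varprojlim(Z_n,g_n)$, where each $g_n$ is admissible. Then $Y$ is a retract of every hereditarily indecomposable compactum that contains it.
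\end{thm}

We begin with a gluing lemma. It allows us to pass from one map near $Y$ to another map away from $Y$, provided that the two are close at a single point of $Y$.

\begin{lem}\label{lemglue}
Let $Y$ be a subcontinuum of a hereditarily indecomposable compactum $X$, and let $U\supseteq Y$ be open. Let $Z\subseteq\R^m$ be a polyhedron, let $\rho:\Omega\to Z$ be a retraction of an open neighborhood of $Z$, and let $B\subseteq\Omega$ be a closed ball. Suppose that $h:\overline U\to Z$ and $k:X\to Z$ are maps, and that $h(y),k(y)\in\intr B$ for some $y\in Y$.

Then there is a map $f:X\to Z$ that agrees with $h$ on $Y$ and such that every $x\in X$ satisfies one of the following:
\begin{enumerate}
\item $f(x)=k(x)$;
\item $x\in U$ and $f(x)=h(x)$;
\item $k(x)\in B$ and $f(x)\in\rho(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $O=\{x\in U \ :\ h(x),k(x)\in\intr B\}$ is open and meets $Y$. Let $\lambda$ be given by Lemma \ref{lemcutoff}. Note that $h$ and $k$ are both defined on $\overline O$ and map it into the convex set $B$. Put
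\[f(x)=\begin{cases}
k(x)&\textrm{ if }\lambda(x)=0,\\
h(x)&\textrm{ if }\lambda(x)=1,\\
\rho\bigl(\lambda(x)h(x)+(1-\lambda(x))k(x)\bigr)&\textrm{ if }x\in\overline O.
\end{cases}\]
The three cases describe closed sets that cover $X$, and the formulas agree on the overlaps. So $f$ is continuous, and the three cases give (1), (2), and (3).
\end{proof}

\begin{cor}\label{corextend}
Let $Y$ be a subcontinuum of a hereditarily indecomposable compactum $X$. Then every map from $Y$ into a polyhedron extends over $X$.
\end{cor}

\begin{proof}
Extend the map to a map $h$ on the closure of a neighborhood of $Y$, and fix $y\in Y$. Apply Lemma \ref{lemglue}, with $k$ constantly equal to $h(y)$ and with $B$ a small ball centered at $h(y)$.
\end{proof}

This corollary is the reason that no hypothesis on dimension is needed in Theorem \ref{thmmain}. We now come to the relative form of the lifting property.

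\begin{prop}\label{proprelative}
Let $g:Z'\to Z$ be admissible, and let $Y$ be a subcontinuum of a hereditarily indecomposable compactum $X$. Let $h:Y\to Z'$ be a surjective map, and let $f:X\to Z$ extend $g\circ h$. Then for every $\epsilon>0$ there is a map $f':X\to Z'$ that extends $h$ and satisfies $d(g\circ f',f)<\epsilon$.
\end{prop}

\begin{proof}
Choose $w\in Z$ with $g^{-1}(w)=\{w'\}$. Regard $Z'$ as a subset of $\R^m$, with a neighborhood retraction $\rho:\Omega\to Z'$. Choose a closed ball $B\subseteq\Omega$ centered at $w'$ such that
\[d\bigl(g(\rho(z)),w\bigr)<\epsilon/3\qquad\textrm{for all }z\in B.\]
The compact set $g(Z'\setminus\intr B)$ does not contain $w$. So there is $\delta\in(0,\epsilon/3)$ such that
\begin{equation}\label{eqfiber}
z\in Z'\textrm{ and }d(g(z),w)<\delta\quad\implies\quad z\in\intr B.
\end{equation}

By the lifting property there is $k:X\to Z'$ with $d(g\circ k,f)<\delta$. Extend $h$ over the closure of an open set $U\supseteq Y$, taken so small that $d(g(h(x)),f(x))<\delta$ for $x\in\overline U$.

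Since $h(Y)=Z'$, there is $y\in Y$ with $h(y)=w'$. Then $f(y)=w$, so $k(y)\in\intr B$ by \eqref{eqfiber}. Lemma \ref{lemglue} therefore gives a map $f':X\to Z'$ that agrees with $h$ on $Y$. At a point $x$ satisfying (1) or (2) of that lemma, we have $d(g(f'(x)),f(x))<\delta$. At a point satisfying (3), both $f'(x)$ and $k(x)=\rho(k(x))$ lie in $\rho(B)$, and so
\[d\bigl(g(f'(x)),f(x)\bigr)\leq d\bigl(g(f'(x)),w\bigr)+d\bigl(w,g(k(x))\bigr)+d\bigl(g(k(x)),f(x)\bigr)<\epsilon.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmretract}]
Let $X\supseteq Y$ be a hereditarily indecomposable compactum. The space $Y$ is a continuum, and each projection $\pi_n:Y\to Z_n$ is surjective. By Corollary \ref{corextend}, $\pi_1$ extends to a map $f_1:X\to Z_1$.

Suppose that $f_n:X\to Z_n$ extends $\pi_n=g_n\circ\pi_{n+1}$. By Proposition \ref{proprelative}, $\pi_{n+1}$ extends to a map $f_{n+1}:X\to Z_{n+1}$ with $g_n\circ f_{n+1}$ as close to $f_n$ as we wish. We may thus arrange \eqref{eqaccuracy} with all $\gamma_j=1$. Let $F:X\to Y$ be the map given by Lemma \ref{lemlimit}. For $y\in Y$ and $n\geq j$ we have $g_j^n(f_n(y))=\pi_j(y)$. Hence $F(y)=y$.
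\end{proof}

\section{Folds}\label{secfolds}

\subsection{Folds are admissible}

Let $Z$ be a connected polyhedron. A \emph{folding function} on $Z$ is a map $\phi:Z\to\R$ with $\min\phi<0$ and $\max\phi>1$ such that, for some triangulation of $Z$, the map $\phi$ is affine on each simplex and takes neither of the values $0,1$ at a vertex.

Call a component of $\phi^{-1}[0,1]$ \emph{crossing} if it meets both $\phi^{-1}(0)$ and $\phi^{-1}(1)$, and let $D$ be the union of the crossing components. Since $\phi^{-1}[0,1]$ is a polyhedron, $D$ is clopen in it. Therefore
\begin{equation}\label{eqfrontier}
D\cap\overline{Z\setminus D}\subseteq\phi^{-1}\{0,1\}.
\end{equation}
Let
\[\tau_1(s)=\frac s3,\qquad\tau_2(s)=\frac{2-s}3,\qquad\tau_3(s)=\frac{2+s}3\]
be the three inverse branches of the tent map of degree three. Define $Z^\phi\subseteq Z\times\R$ by
\[Z^\phi=\bigl\{(z,\tau_i(\phi(z)))\ :\ z\in D,\ i=1,2,3\bigr\}\ \cup\ \bigl\{(z,\phi(z))\ :\ z\in\overline{Z\setminus D}\bigr\}.\]
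The projection $g:Z^\phi\to Z$ is the \emph{fold along $\phi$}.

Thus each crossing component is replaced by three copies of itself. The first and second copies meet where $\phi=1$, and the second and third meet where $\phi=0$. Since $\tau_1(0)=0$ and $\tau_3(1)=1$, the rest of $Z$ is attached to the first copy where $\phi=0$ and to the third copy where $\phi=1$.

\begin{lem}\label{lemfoldspace}
The space $Z^\phi$ is a connected polyhedron of the same dimension as $Z$. If $Z$ is a circle, then $Z^\phi$ is a circle and $g$ has degree $\pm1$.
\end{lem}

\begin{proof}
The space $Z^\phi$ is a finite union of graphs of piecewise linear functions, over subpolyhedra that cover $Z$. So it is a polyhedron of dimension $\dim Z$. The preimage of each crossing component is connected, and each point outside $D$ has one preimage. Hence every clopen subset of $Z^\phi$ is a union of fibers of $g$, and its image is clopen in $Z$. It follows that $Z^\phi$ is connected.

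Suppose that $Z$ is a circle. The function $\phi$ is strictly monotone near each point of $\phi^{-1}\{0,1\}$. So each crossing component is an arc on which $\phi$ takes the value $0$ only at one endpoint and the value $1$ only at the other. Its three copies are joined end to end and form an arc with the same attaching points. Thus $Z^\phi$ is a circle. Since $g$ is a homeomorphism over the nonempty open set $Z\setminus D$, its degree is $\pm1$.
\end{proof}

\begin{prop}\label{propfold}
Every fold is admissible.
\end{prop}

\begin{proof}
We keep the notation above. A point at which $\phi$ is negative has exactly one preimage, so only the lifting property has to be checked. Let $X$ be a hereditarily indecomposable compactum, let $f:X\to Z$ be a map, and let $\epsilon>0$.

For small $\eta_0\in(0,1/2)$, no vertex has its value in $[0,\eta_0]$ or $[1-\eta_0,1]$. Then $\phi^{-1}[0,\eta_0]$ is homeomorphic to $\phi^{-1}(0)\times[0,\eta_0]$, with $\phi$ as the second coordinate, and the same holds at the level $1$. For $0<\eta<\eta_0/2$, move the points of $D\cap\phi^{-1}[0,2\eta]$ by
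\[(z,u)\mapsto\bigl(z,\max\{0,2u-2\eta\}\bigr),\]
make the symmetric move at the level $1$, and fix all other points. For small $\eta$ this gives a map $\sigma:Z\to Z$ within $\epsilon$ of the identity such that
\begin{enumerate}
\item $\sigma(D)\subseteq D$, and $\sigma$ is the identity on $\overline{Z\setminus D}$;
\item $\phi(\sigma(z))=0$ if $z\in D$ and $\phi(z)<\eta$;
\item $\phi(\sigma(z))=1$ if $z\in D$ and $\phi(z)>1-\eta$.
\end{enumerate}

Apply Lemma \ref{lemcrooked} to the compactum $f^{-1}(D)$ and its subsets
\[A=\{\phi\circ f=0\},\quad U=\{\phi\circ f<\eta\},\quad B=\{\phi\circ f=1\},\quad V=\{\phi\circ f>1-\eta\}.\]
We get $f^{-1}(D)=X_1\cup X_2\cup X_3$. Put $X_0=f^{-1}\bigl(\overline{Z\setminus D}\bigr)$ and $s=\phi\circ\sigma\circ f$. Define $t:X\to\R$ by
\[t(x)=\begin{cases}
s(x)&\textrm{ if }x\in X_0,\\
\tau_i(s(x))&\textrm{ if }x\in X_i,\ i=1,2,3.
\end{cases}\]

We check that the formulas agree on the overlaps. On $X_1\cap X_2\subseteq V$ we have $s=1$, and $\tau_1(1)=\tau_2(1)$. On $X_2\cap X_3\subseteq U$ we have $s=0$, and $\tau_2(0)=\tau_3(0)$. The sets $X_1$ and $X_3$ are disjoint. By \eqref{eqfrontier}, a point of $X_0\cap f^{-1}(D)$ lies in $A$ or in $B$. In the first case it lies in $X_1$ and $s=0=\tau_1(0)$ there. In the second case it lies in $X_3$ and $s=1=\tau_3(1)$ there.

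So $t$ is continuous. By (1), the map $f'=(\sigma\circ f,t)$ takes values in $Z^\phi$, and $g\circ f'=\sigma\circ f$ is within $\epsilon$ of $f$.
\end{proof}

\subsection{Saturated sequences}

\begin{definition}
An inverse sequence $(Z_n,g_n)$ of nondegenerate connected polyhedra with surjective bonding maps is \emph{saturated} if the following holds. For every $n$ and every map $\psi:Z_n\to\R$ with $\min\psi<-1$ and $\max\psi>2$, there is $m\geq n$ such that $g_m$ is the fold along a function $\phi$ with $d(\phi,\psi\circ g_n^m)<1/4$.
\end{definition}

\begin{lem}\label{lemschedule}
Suppose that an inverse sequence of nondegenerate connected polyhedra with surjective bonding maps is built recursively, and that infinitely many of its steps are reserved for folds. Then these folds can be chosen so that the sequence is saturated, whatever is done at the other steps.
\end{lem}

\begin{proof}
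Once $Z_n$ is defined, fix a countable dense subset of the set of maps $\psi:Z_n\to\R$ with $\min\psi<-1$ and $\max\psi>2$. Assign to each of its members a separate reserved step $m\geq n$, leaving infinitely many reserved steps unassigned. At step $m$, choose a piecewise linear $\phi$ within $1/8$ of $\psi\circ g_n^m$ whose values at the vertices avoid $0$ and $1$. Since $g_n^m$ is surjective, $\phi$ is a folding function, and we fold along it. At a reserved step with no assignment, use any fold.
\end{proof}

\begin{prop}\label{prophi}
The limit of a saturated sequence is hereditarily indecomposable.
\end{prop}

\begin{proof}
Suppose that $K$ and $L$ are subcontinua of the limit that meet, and that neither contains the other. Write $K_n=\pi_n(K)$ and $L_n=\pi_n(L)$. For some $n$, neither of $K_n,L_n$ contains the other. For large $c>0$, the function
\[\psi(z)=\tfrac12+c\,d(z,K_n)-c\,d(z,L_n)\]
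takes a value below $-1$ on $K_n$ and a value above $2$ on $L_n$. It is at most $1/2$ on $K_n$ and at least $1/2$ on $L_n$. By saturation, some $g=g_m$ is the fold along a function $\phi$ such that
\begin{enumerate}
\item $\phi<1$ on $K_m$, and $\phi<0$ at some point of $K_m$;
\item $\phi>0$ on $L_m$, and $\phi>1$ at some point of $L_m$.
\end{enumerate}
Let $t:Z_{m+1}\to\R$ be the second coordinate on $Z_{m+1}=Z_m^\phi$, and fix $p\in K_{m+1}\cap L_{m+1}$. Then $0<\phi(g(p))<1$.

Let $M$ be the component of $p$ in $\{q\in K_{m+1}\ :\ \phi(g(q))\geq0\}$. By (F2), $M$ contains a point $q_0$ that is a limit of points at which $\phi\circ g<0$. At such points $t=\phi\circ g$, so $t(q_0)=\phi(g(q_0))=0$. In the same way, the component $N$ of $p$ in $\{q\in L_{m+1}\ :\ \phi(g(q))\leq1\}$ contains a point $q_1$ with $t(q_1)=\phi(g(q_1))=1$.

The connected set $g(M\cup N)$ lies in $\phi^{-1}[0,1]$ and meets both levels, so it lies in $D$. Over $D$, the equality $t=1/3$ forces $\phi\circ g=1$, and $t=2/3$ forces $\phi\circ g=0$. By (1), $t$ omits the value $1/3$ on $M$, so $t(p)<1/3$. By (2), $t$ omits the value $2/3$ on $N$, so $t(p)>2/3$. This is a contradiction.
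\end{proof}

\section{The main theorem}\label{secmain}

\subsection{The pseudo-circle}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Lemma \ref{lemschedule}, there is a saturated sequence $(Z_n,g_n)$ in which $Z_1$ is a circle and every $g_n$ is a fold. Let $P$ be its limit. By Lemma \ref{lemfoldspace}, every $Z_n$ is a circle and every $g_n$ has degree $\pm1$. So $P$ is circle-like and $H^1(P)\cong\Z$. By Proposition \ref{prophi}, $P$ is hereditarily indecomposable. Thus $P$ is the pseudo-circle, by Theorem \ref{thmfearnley}.

Every $g_n$ is admissible by Proposition \ref{propfold}. Hence, by Theorem \ref{thmretract}, $P$ is a retract of every hereditarily indecomposable compactum that contains it.
\end{proof}

\begin{cor}\label{corfpp}
A hereditarily indecomposable continuum that contains a pseudo-circle does not have the fixed point property.
\end{cor}

\begin{proof}
The pseudo-circle has a minimal homeomorphism \cite{handel}, and this has no fixed point. Precompose it with a retraction.
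\end{proof}

\subsection{Absolute retracts in every dimension}

\begin{proof}[Proof of Theorem \ref{thmembed}]
Let $K$ be a hereditarily indecomposable continuum. We may assume that it is nondegenerate, so that $\dim K\geq1$. We build a saturated sequence $(Z_n,g_n)$ with admissible bonding maps and $\dim Z_n\leq\dim K$, together with maps $f_n:K\to Z_n$ and numbers $\gamma_n>0$ satisfying \eqref{eqaccuracy}. We take $\gamma_n=1$ except where stated.

Start with $Z_1=[0,1]$ and a constant map $f_1$. Given $Z_n$ and $f_n$ with $n\equiv1\pmod3$, carry out the following three steps.

\emph{Step 1.} Obtain $Z_{n+1}$ by attaching an arc to $Z_n$ at one endpoint, and call the other endpoint $w$. Let $g_n$ collapse the arc. This map has a section, and all but one of its fibers are points, so it is admissible. Let $f_{n+1}=f_n$, viewed as a map into $Z_n\subseteq Z_{n+1}$.

\emph{Step 2.} Take a finite open cover of $K$ of small mesh whose nerve $N$ has dimension at most $\dim K$. The polyhedron $N$ is connected. Let $p:K\to N$ be the map given by a partition of unity subordinate to the cover. If the mesh is small enough, the fibers of $p$ have diameter less than $1/n$, and there is a map $r:N\to Z_n$ with $r\circ p$ as close to $f_n$ as we wish. To obtain $r$, send each vertex to the value of $f_n$ at a point of the corresponding open set, extend affinely in a Euclidean space containing $Z_n$, and apply a neighborhood retraction.

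Obtain $Z_{n+2}$ from the disjoint union of $Z_{n+1}$ and $N$ by identifying one vertex $v$ of $N$ with $r(v)$. Let $g_{n+1}$ be the identity on $Z_{n+1}$ and $r$ on $N$. This map has a section, and $w$ has exactly one preimage, so it is admissible. Let $f_{n+2}=p$, viewed as a map into $N\subseteq Z_{n+2}$. By compactness, choose $\gamma_{n+2}>0$ such that every map $K\to Z_{n+2}$ at distance at most $\gamma_{n+2}$ from $f_{n+2}$ has fibers of diameter less than $1/n$.

\emph{Step 3.} Let $g_{n+2}$ be the fold prescribed by Lemma \ref{lemschedule}. By Proposition \ref{propfold}, it is admissible, and there is $f_{n+3}:K\to Z_{n+3}$ with $g_{n+2}\circ f_{n+3}$ as close to $f_{n+2}$ as we wish.

In Steps 2 and 3 we make the approximations good enough for \eqref{eqaccuracy}. Let $W=\varprojlim(Z_n,g_n)$. By Proposition \ref{prophi} and Theorem \ref{thmretract}, $W$ is an HI-absolute retract. The map $F:K\to W$ from Lemma \ref{lemlimit} has fibers of diameter less than $1/n$ for infinitely many $n$, so it is an embedding. Finally,
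\[\dim K\leq\dim W\leq\sup_n\dim Z_n\leq\dim K.\qedhere\]
\end{proof}

\section{Pseudo-solenoids}\label{secsolenoid}

We first record a cohomological restriction on the inverse limits that we have been using.

\begin{lem}\label{lemfree}
If $W=\varprojlim(Z_n,g_n)$ and each $g_n$ has the lifting property, then $H^1(W)$ is free abelian.
\end{lem}

\begin{proof}
Let $g:Z'\to Z$ have the lifting property. We claim that, for $\alpha\in H^1(Z)$ and an integer $q\geq0$,
\begin{equation}\label{eqpure}
g^*\alpha\in qH^1(Z')\quad\implies\quad\alpha\in qH^1(Z).
\end{equation}
Let $P$ be the pseudo-circle, and let $\pi:P\to\T$ induce an isomorphism on $H^1$. Sufficiently close maps into a polyhedron are homotopic. So for each loop $\ell:\T\to Z$ there is $k:P\to Z'$ with $g\circ k$ homotopic to $\ell\circ\pi$. Then $\pi^*\ell^*\alpha=k^*g^*\alpha\in qH^1(P)$, and hence $\ell^*\alpha\in qH^1(\T)$. Since $H^1(Z)=\operatorname{Hom}(H_1(Z),\Z)$, this proves \eqref{eqpure}.

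The groups $H^1(Z)$ and $H^1(Z')$ are free abelian of finite rank. By \eqref{eqpure}, $g^*$ is injective and its cokernel is torsion-free, and therefore free. So $H^1(W)$ is the direct sum of $H^1(Z_1)$ and the free groups $\operatorname{coker}g_n^*$.
\end{proof}

\begin{cor}\label{corfree}
Let $Y$ be a hereditarily indecomposable continuum such that $H^1(Y)$ is not free abelian. Then there is a hereditarily indecomposable continuum $W\supseteq Y$ with $\dim W=\dim Y$ that does not retract onto $Y$.
\end{cor}

\begin{proof}
Let $W\supseteq Y$ be the continuum constructed in the proof of Theorem \ref{thmembed}. A retraction would embed $H^1(Y)$ in $H^1(W)$, which is free abelian by Lemma \ref{lemfree}. But subgroups of free abelian groups are free abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsolenoid}]
If $S$ is not the pseudo-circle, then $H^1(S)$ is a non-cyclic subgroup of $\Q$, and so it is not free abelian. Thus (ii) follows from Corollary \ref{corfree}.

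For (i), if $r:X\to S$ is a retraction, then $r^*$ is a right inverse of restriction. Conversely, let $s:H^1(S)\to H^1(X)$ be a homomorphism that is a right inverse of restriction.

The group $H^1(S)$ is a direct limit of copies of $\Z$ under multiplication by positive integers $p_1,p_2,\ldots$. Using Lemma \ref{lemschedule}, build a saturated sequence of circles in which coverings of degrees $p_1,p_2,\ldots$ alternate with folds. By Lemma \ref{lemfoldspace}, Proposition \ref{prophi}, and Theorem \ref{thmfearnley}, its limit is homeomorphic to $S$. Identifying the circles with $\T$ one after another, we may therefore write $S=\varprojlim(\T,g_n)$, where each $g_n$ is either an admissible map of degree $1$ or a map $z\mapsto z^p$ with $p\geq1$.

Put $\alpha_n=[\pi_n]\in H^1(S)$. For each $n$ there is a map $k_n:X\to\T$ that extends $\pi_n$ and has $[k_n]=s(\alpha_n)$. Indeed, any representative of $s(\alpha_n)$ is homotopic to $\pi_n$ on $S$, so the homotopy extension theorem applies.

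We construct maps $f_n:X\to\T$ that extend $\pi_n$, have $[f_n]=s(\alpha_n)$, and satisfy \eqref{eqaccuracy} with all $\gamma_j=1$. Let $f_1=k_1$, and suppose that $f_n$ has been defined.

If $g_n$ is admissible of degree $1$, use Proposition \ref{proprelative} to extend $\pi_{n+1}$ to a map $f_{n+1}$ such that $g_n\circ f_{n+1}$ is close enough to $f_n$ to be homotopic to it and to give \eqref{eqaccuracy}. Since $g_n$ is homotopic to the identity, we have $\alpha_{n+1}=\alpha_n$ and $[f_{n+1}]=[f_n]=s(\alpha_{n+1})$.

If $g_n(z)=z^p$, then $[f_n]=s(p\alpha_{n+1})=[k_{n+1}^p]$. So there is a map $u:X\to\R$ with
\[f_n=k_{n+1}^p\cdot e^{2\pi iu}.\]
On $S$ the function $u$ takes integer values, so it is constant there. Subtracting this integer, we may assume that $u=0$ on $S$. Then $f_{n+1}=k_{n+1}\cdot e^{2\pi iu/p}$ extends $\pi_{n+1}$, represents $s(\alpha_{n+1})$, and satisfies $g_n\circ f_{n+1}=f_n$.

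As in the proof of Theorem \ref{thmretract}, the map $X\to S$ given by Lemma \ref{lemlimit} is a retraction.
\end{proof}

\section{Remarks on approximation}\label{secremarks}

The lifting property has a counterpart that does not mention inverse sequences. Realize the Hilbert cube $Q$ as a compact convex subset of Hilbert space. Say that a continuum $Y\subseteq Q$ has the \emph{approximation property} if for each $\epsilon>0$ there is an open neighborhood $U$ of $Y$ in $Q$ such that every map from a hereditarily indecomposable compactum into $U$ is within $\epsilon$ of a map into $Y$.

\begin{prop}\label{propapprox}
Let $Y\subseteq Q$ be a hereditarily indecomposable continuum.
\begin{enumerate}[(i)]
\item If $Y$ is an HI-absolute retract, then it has the approximation property.
\item If $Y$ has the approximation property and the fixed point property, then it is an HI-absolute retract.
\end{enumerate}
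\end{prop}

\begin{proof}
(i) Embed $Y$ in $W=\varprojlim(Z_n,g_n)$ as in the proof of Theorem \ref{thmembed}, and let $r:W\to Y$ be a retraction. Given $\epsilon>0$, choose $n$ and $\delta>0$ such that
\[d(\pi_n(w),\pi_n(w'))<2\delta\quad\implies\quad d(r(w),r(w'))<\epsilon/2.\]
Extend $\pi_n\vert_Y$ to a map $p:U\to Z_n$ on an open neighborhood $U$ of $Y$ in $Q$. Shrink $U$ so that for each $u\in U$ there is $y\in Y$ with $d(u,y)<\epsilon/2$ and $d(p(u),\pi_n(y))<\delta$.

Let $X$ be a hereditarily indecomposable compactum and let $f:X\to U$ be a map. Repeated use of the lifting property, followed by Lemma \ref{lemlimit}, gives $F:X\to W$ with $d(\pi_n\circ F,p\circ f)\leq\delta$. For $x\in X$, choose $y$ as above for $u=f(x)$. Then $d(r(F(x)),y)<\epsilon/2$. So $r\circ F$ is within $\epsilon$ of $f$.

(ii) Let $X\supseteq Y$ be a hereditarily indecomposable continuum. For $n\geq1$, let $U_n$ witness the approximation property for $2^{-n}$. In particular, each point of $U_n$ is within $2^{-n}$ of $Y$. We construct maps $f_n:X\to Q$ that are the identity on $Y$, with $f_n(X)\subseteq U_n$ for $n\geq1$. Let $f_0$ be any extension of the inclusion of $Y$ in $Q$.

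Given $f_n$, choose a map $k:X\to Y$ that is constant if $n=0$, and is within $2^{-n}$ of $f_n$ if $n\geq1$. Let $y$ be a fixed point of $k\vert_Y$, and let $B\subseteq U_{n+1}$ be a convex open neighborhood of $y$ in $Q$. Apply Lemma \ref{lemcutoff} with $U=f_n^{-1}(U_{n+1})$ and $O=f_n^{-1}(B)\cap k^{-1}(B)$, and put
\[f_{n+1}=\lambda f_n+(1-\lambda)k.\]
This map is the identity on $Y$ and takes values in $U_{n+1}$. For $n\geq1$ it is within $2^{-n}$ of $f_n$. So the maps $f_n$ converge uniformly to a retraction of $X$ onto $Y$.
\end{proof}

By Theorem \ref{thmmain} and Corollary \ref{corfpp}, an HI-absolute retract need not have the fixed point property. We do not know whether that hypothesis can be omitted from Proposition \ref{propapprox}(ii).

\end{document}
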